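\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ra}{\rightarrow}

\title[Euclidean Quadratic Forms]{Euclidean Quadratic Forms: \\ Class Number One and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
In what follows $R$ is an integral domain of characteristic different from $2$ which is not a field, $K$ is its fraction field, and $R^{\bullet} = R \setminus \{0\}$.

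\medskip\noindent
All quadratic forms are nondegenerate over $K$. Given a form $q$ in $n \geq 1$ variables over $R$, we put $V = K^n$, $L = R^n$ and $B(x,y) = q(x+y)-q(x)-q(y)$. An $R$-submodule $M \subset V$ is \textbf{integral} if $q(M) \subset R$. An integral lattice is \textbf{maximal} if no integral lattice properly contains it, and $q$ is maximal if $L$ is.

\section*{Introduction}
\noindent
A \textbf{norm} on $R$ is a multiplicative map $|\cdot|: R \ra \N$ which vanishes only at $0$ and equals $1$ exactly on the units. It extends multiplicatively to $K$. Following Clark \cite{Clark}, we call $q$ \textbf{Euclidean} for $|\cdot|$ if for each $x \in V \setminus L$ some $y \in L$ satisfies
\[ 0 < |q(x-y)| < 1. \]
Clark proved that a Euclidean form is maximal, and that it is an \textbf{ADC form}: each element of $R$ which it represents over $K$ it also represents over $R$. The theorems of Aubry-Davenport-Cassels and of Cassels-Pfister both follow. He raised the problem of finding the Euclidean forms over \textbf{Hasse domains}, the rings of $S$-integers in global fields, and conjectured that the anisotropic ones have class number one \cite[Conj. 28]{Clark}.

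Here we prove this conjecture over all Hasse domains and for all norms. We then determine which indefinite forms in at least three variables are Euclidean for some norm.

\medskip\noindent
The form $x^2$ is Euclidean precisely when the norm makes $R$ a Euclidean domain. Two classical results on such domains suggest what to expect.

\begin{thm}[Weinberger \cite{Weinberger}, Lenstra \cite{Lenstra}]
\label{WL}
Let $R$ be a Hasse domain with infinitely many units. In characteristic $0$ assume the Generalized Riemann Hypothesis. Then $R$ is a Euclidean domain iff it is a PID.
\end{thm}

\begin{thm}[Motzkin \cite{Motzkin}]
\label{MOTZKIN}
If the ring of integers of an imaginary quadratic field is a Euclidean domain, then it is Euclidean for the field norm.
\end{thm}

\noindent
For quadratic forms, earlier work concerns the canonical norm $|a| = \# R/aR$. Nebe \cite{Nebe} classified the positive definite Euclidean forms over $\Z$; there are $70$ \cite[Thm. 30]{Clark}. Clark and Jagy \cite{CJ} explained by means of Lorentzian lattices why they have class number one. He \cite{He} recently extended that method and proved Clark's conjecture for the ring of integers of any number field with its canonical norm. Our first result needs no arithmetic hypothesis at all, and its proof is a short descent in the Clifford algebra.

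\begin{thm}
\label{EMBED}
Let $q$ be a Euclidean form over a normed domain $R$, and let $M \subset V$ be a finitely generated integral submodule. Then some product of reflections of $V$ carries $M$ into $L$.
\end{thm}

\noindent
When $M$ is cyclic this is Clark's theorem that Euclidean forms are ADC. When $M$ is a maximal lattice it gives his conjecture.

\medskip\noindent
In the converse direction one more condition appears. Let $R$ be the ring of $S$-integers of a global field and let $n \geq 3$. The form $q$ is \textbf{indefinite} if it is isotropic at some place in $S$. Let $\Sigma(q)$ be the finite set consisting of
\begin{itemize}
\item the real places at which $q$ is definite, and
\item the nondyadic primes $\pp$ of $R$ for which $q \bmod \pp$ has rank one.
\end{itemize}
For $v \in \Sigma(q)$, let $\chi_v$ be the sign in the first case and the quadratic character of $R/\pp$ in the second. All values of $q$ on $L$ which are nonzero (resp. prime to $\pp$) have the same character $s_v \in \{\pm 1\}$. Put $\chi = (\chi_v)_v$ and $s = (s_v)_v$.

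\begin{mainthm}
An indefinite form $q$ in $n \geq 3$ variables over a Hasse domain $R$ is Euclidean for some norm on $R$ iff all of the following hold:
\begin{itemize}
\item[(E1)] $R$ is a PID.
\item[(E2)] $q$ is maximal.
\item[(E3)] The group $\{\pm 1\}^{\Sigma(q)}$ is generated by $\chi(R^{\times})$ and $s$.
\end{itemize}
The norm may then be chosen to take only the values $3,4,5,6$ on primes.
\end{mainthm}

\noindent
This is an analogue of Theorem \ref{WL}, and no Riemann hypothesis enters. If $n \geq 4$ and $q$ is definite at no real place, then (E3) follows from (E2). If moreover $R$ is Euclidean for a given norm, we show that this norm will do. So an indefinite form over $\Z$ in at least four variables is Euclidean in the usual sense iff it is maximal.

Definite forms over $\Z$ and over polynomial rings follow instead the pattern of Theorem \ref{MOTZKIN}.

\begin{thm}
\label{DEFINITE}
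a) A definite form over $\Z$ which is Euclidean for some norm is Euclidean for the usual absolute value. \\
b) Let $F$ be a field, and let $q$ be a form over $F[t]$ which is anisotropic over $F((1/t))$. Then $q$ is Euclidean for some norm iff it is equivalent over $F[t]$ to a form whose coefficients have degree at most $1$.
\end{thm}

\noindent
Together with Nebe's list, these results determine all forms in at least three variables which are Euclidean for some norm over $\Z$, or over $\F[t]$ with $\F$ finite. We do not classify indefinite binary forms, nor definite forms over other Hasse domains.

\medskip\noindent
In $\S 1$ we work over an arbitrary normed domain. We prove Theorem \ref{EMBED} and show that Euclidean forms exist only over Dedekind domains. The Main Theorem is proved in $\S 2$ and Theorem \ref{DEFINITE} in $\S 3$. These two sections are independent of each other.

\section{Euclidean Forms over Normed Rings}

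\subsection{Descent in the Clifford algebra}
Let $C$ be the Clifford algebra of $(V,q)$, of dimension $N = 2^n$ over $K$. For $x,y \in V$ we have $x^2 = q(x)$ and $xy+yx = B(x,y)$. A vector $z$ with $q(z) \neq 0$ has inverse $z^{-1} = z/q(z) \in V$, and the reflection in $z$ is
\[ \tau_z(x) = x - \frac{B(x,z)}{q(z)} z = -zxz^{-1}. \]
For a finitely generated integral submodule $M \subset V$, let $C(M)$ be the $R$-subalgebra of $C$ generated by $M$. It is spanned by the ordered products of distinct generators of $M$, so it is a finitely generated $R$-module. The module $C(L)$ is free on a $K$-basis of $C$, and we take determinants with respect to this basis.

\begin{proof}[Proof of Theorem \ref{EMBED}]
Let $P(M)$ be the $R$-span of the products $ab$ with $a \in C(L)$ and $b \in C(M)$. Let $\dd(M) \subset K$ be the $R$-module generated by the determinants of all $N$-tuples from $P(M)$. It is finitely generated, and it contains $1$ because $C(L) \subset P(M)$.

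Consider the pairs $(\sigma,t)$ such that $\sigma$ is a product of reflections, $t \in R^{\bullet}$ and $t\,\dd(\sigma M) \subset R$. Choose one with $|t|$ least, and replace $M$ by $\sigma M$. We claim that $M \subset L$.

If not, take $x \in M \setminus L$, and take $y \in L$ such that $z = x-y$ has $0 < |q(z)| < 1$. Put $M' = \tau_z M$, so that $C(M') = zC(M)z^{-1}$. For $a \in C(L)$ and $b \in C(M)$ we have
\[ azb = a(xb) - (ay)b \in P(M). \]
Hence $P(M') \subset P(M)z^{-1}$. Let $\delta$ be the determinant of right multiplication by $z$ on $C$. Then $\dd(M') \subset \delta^{-1}\dd(M)$, so $t' = t\delta$ satisfies $t'\dd(M') \subset R$. Since $1 \in \dd(M')$, we have $t' \in R$. But $\delta^2 = q(z)^N$, so $0 < |t'| < |t|$. This contradicts the choice of $t$.
\end{proof}

\noindent
Remark: The reflection $\tau_{x-y}$ is the one used in the classical proofs. What is different is the quantity being decreased, which measures all of $M$ at once. Tignol \cite{Tignol} proved a Cassels-Pfister theorem for algebras with involution over $F(t)$, and this is a precedent for bringing orders in noncommutative algebras into the subject.

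\begin{cor}
Let $q$ be a Euclidean form over a normed domain $R$. \\
a) A form over $R$ which is represented by $q$ over $K$ is represented by $q$ over $R$. \\
b) The lattice $L$ is maximal, and every maximal lattice in $V$ is isometric to $L$. \\
c) If $R$ is a Hasse domain, then $q$ has class number one.
\end{cor}
\begin{proof}
a) If $\varphi: K^m \ra V$ is linear and $q \circ \varphi$ has coefficients in $R$, apply Theorem \ref{EMBED} to $\varphi(R^m)$.

b) Suppose an integral lattice contains $L$ and a vector $x \notin L$. Then $q(x-y) \in R$ for all $y \in L$, which contradicts the Euclidean property. So $L$ is maximal, as in \cite[Prop. 11]{Clark}. If $M$ is maximal and $\sigma M \subset L$, then $\sigma M = L$.

c) By the Hasse-Minkowski theorem, each class in the genus of $L$ contains a lattice in $V$. Maximality is a local property, so this lattice is maximal, and b) applies.
\end{proof}

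\noindent
Example 1.1: An anisotropic form over $F[t]$ with coefficients of degree at most $1$ is Euclidean for $|f| = 2^{\deg f}$, by polynomial division \cite[proof of Thm. 10]{Clark}. So two such forms which are equivalent over $F(t)$ are equivalent over $F[t]$.

\subsection{Continued fractions}
Let $\CC$ be the smallest subset of $V$ which contains $L$ and has the property
\begin{equation}
\label{CF}
y \in L, \quad q(z) \neq 0, \quad z^{-1} \in \CC \quad \Longrightarrow \quad y+z \in \CC.
\end{equation}
Thus $\CC$ is the set of vectors with a finite continued fraction expansion. Its definition involves no norm. For $x \in V$, let $I(x)$ be the fractional ideal generated by $1$, by $q(x)$ and by the coordinates of $x$. The next lemma is a version of the descent of isotropic vectors in \cite[\S 2]{He}.

\begin{lemma}
\label{CFLEMMA}
If $q$ is Euclidean for some norm, then $\CC = V$, and $I(x)$ is principal for all $x \in V$.
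\end{lemma}
\begin{proof}
For $y \in L$ we have $I(x-y) = I(x)$, since $q(x-y) = q(x) - B(x,y) + q(y)$. If $q(z) \neq 0$, then $q(z^{-1}) = q(z)^{-1}$, so $I(z^{-1}) = q(z)^{-1}I(z)$.

We use induction on the least value of $|t|$ for $t \in R^{\bullet}$ with $tI(x) \subset R$. If $x \in L$, then $x \in \CC$ and $I(x) = R$. Otherwise write $x = y+z$ with $y \in L$ and $0 < |q(z)| < 1$. Since $q(z) \in I(x)$, the element $t' = tq(z)$ lies in $R^{\bullet}$. Moreover $t'I(z^{-1}) = tI(x) \subset R$ and $|t'| < |t|$. By induction $z^{-1} \in \CC$ and $I(z^{-1})$ is principal. Both assertions follow for $x$.
\end{proof}

\subsection{The ground ring}

\begin{thm}
\label{DEDEKIND}
Let $q$ be a Euclidean form over a normed domain $R$. \\
a) The ring $R$ is a Dedekind domain, and the square of every ideal is principal. \\
b) If $n \geq 3$ and the residue fields of $R$ are finite, then $R$ is a PID.
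\end{thm}
\begin{proof}
Choose a standard basis vector, or a sum of two distinct ones, $e \in L$ with $c = q(e) \neq 0$. Fix $b \in R^{\bullet}$. For $a \in R$, Lemma \ref{CFLEMMA} shows that the ideal
\[ b^2 I(ae/b) = (b^2,ab,ca^2) = (a,b)(ca,b) \]
has a generator $g_a$, which divides $b^2$. So every nonzero ideal with two generators is invertible, and $R$ is a Pr\"ufer domain. If $(a,b) \subsetneq (a',b)$, then the invertibility of $(ca,b)$ gives
\[ (g_a) \subsetneq (a',b)(ca,b) \subset (g_{a'}), \]
whence $|g_a| \geq 2|g_{a'}|$. Therefore chains of principal ideals in $R/bR$ have bounded length.

Let $\mm_1,\ldots,\mm_k$ be distinct maximal ideals containing $b$, and choose $a_j \in \mm_j$ outside the others. The ideals $(a_1 \cdots a_j,b)$ strictly decrease, so $k$ is bounded. We may thus assume that the list is complete. A finitely generated ideal $J$ containing $b$ is invertible. By the Chinese Remainder Theorem there is $a \in J$ lying in no $\mm_j J$, and localizing shows that $J = (a,b)$. So the finitely generated ideals of $R/bR$ satisfy the ascending chain condition. As $b$ was arbitrary, $R$ is Noetherian, hence Dedekind.

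Let $\pp$ be a maximal ideal, $\xi \in \pp^{-1} \setminus R$ and $w \in L \setminus \pp L$. The principal ideal $I(\xi w)$ equals $\pp^{-1}$ if $q(w) \in \pp$, and $\pp^{-2}$ otherwise. This completes a). Under the hypotheses of b), the Chevalley-Warning theorem provides $w$ with $q(w) \in \pp$.
\end{proof}

\noindent
In particular there are no Euclidean forms over $\Z[t]$ or $F[t_1,t_2]$, for any norm. For rings of integers with the canonical norm, the assertions about ideal classes are due to He \cite[Thm. 1.2]{He}.

\medskip\noindent
Example 1.2: Let $R$ be the ring of real trigonometric polynomials, with $|f| = 2^{\deg f}$. Its class number is two. The ring $R[i] = \C[z,z^{-1}]$ is Euclidean for the difference between the highest and lowest exponents, and for $w \in R[i]$ this difference is $\deg(w\overline{w})$. So $x_1^2 + x_2^2$ is Euclidean over $R$.

\section{Indefinite Forms over Hasse Domains}

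\subsection{Preliminaries}
In this section $K$ is a global field, $S$ is a finite nonempty set of places containing the Archimedean ones, $R$ is the ring of $S$-integers, and $n \geq 3$. A \textbf{prime} is a maximal ideal of $R$, that is, a place outside $S$. Subscripts denote completions. We write $\Delta$ for the determinant of the matrix of $\frac{1}{2}B$, and $\theta$ for the spinor norm. We need the following standard results.

\begin{prop}[{\cite[\S\S 63, 82, 91]{OMeara}}]
\label{LOCAL}
a) Let $v$ be non-Archimedean and $a \in K_v^{\times}$. Then $V_v$ represents $a$ if $n \geq 4$, or if $n = 3$ and $-a\Delta \notin K_v^{\times 2}$. \\
b) The lattice $L$ is maximal iff every $L_{\pp}$ is maximal. \\
c) Let $L_{\pp}$ be maximal. Then it represents each element of $R_{\pp}$ represented by $V_{\pp}$, and $\theta(\SO(L_{\pp}))$ contains all units. If $V_{\pp}$ is isotropic, then $L_{\pp}$ has an orthogonal summand on which $q$ is $x_1x_2$. If not, then $L_{\pp} = \{x \in V_{\pp} \mid q(x) \in R_{\pp}\}$.
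\end{prop}

\begin{thm}[{Eichler, Kneser; see \cite[101:8, 104:4, 104:3]{OMeara}}]
\label{STRONG}
Let $q$ be indefinite, and let $Y$ be a finite set of primes. \\
a) An element of $K^{\times}$ which is positive at the real places where $q$ is definite lies in $\theta(\SO(V))$. \\
b) For $\pp \in Y$ let $\varphi_{\pp} \in \SO(V_{\pp})$ have trivial spinor norm. Then there is $\gamma \in \SO(V)$ which is arbitrarily close to $\varphi_{\pp}$ for $\pp \in Y$ and preserves $L_{\pp}$ for $\pp \notin Y$. \\
c) Let $n \geq 4$ and $0 \neq a \in q(V)$. For each prime $\pp$ let $z_{\pp} \in V_{\pp}$ satisfy $q(z_{\pp}) = a$, with $z_{\pp} \in L_{\pp}$ for $\pp \notin Y$. Then there is $z \in V$ with $q(z) = a$ which is arbitrarily close to $z_{\pp}$ for $\pp \in Y$ and lies in $L_{\pp}$ for $\pp \notin Y$.
\end{thm}

\begin{thm}[Generalized Dirichlet Theorem]
\label{DIRICHLET}
Let $Y \supset S$ be a finite set of places. For $v \in Y$ let $a_v \in K_v^{\times}$, and let $U_v \subset K_v^{\times}$ be an open subgroup, of finite index if $v \in S$. Then there are $a \in K^{\times}$ and a prime $\qq \notin Y$ such that $a \in a_vU_v$ for all $v \in Y$, $\ord_{\qq}(a) = 1$, and $a$ is a unit at all other primes outside $Y$.
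\end{thm}
\begin{proof}
The open subgroup $K^{\times}\prod_{v \in Y}U_v\prod_{\pp \notin Y}R_{\pp}^{\times}$ has finite index in the id\`ele group. By class field theory and the Chebotarev density theorem, each of its cosets contains a uniformizer at some prime $\qq \notin Y$. Apply this to the coset of the id\`ele with components $a_v^{-1}$ for $v \in Y$ and $1$ elsewhere.
\end{proof}

\subsection{Values on a coset}
For ternary forms the local-global principle can fail on a coset of $L$. The next lemma gives two ways to exclude such a failure. Its proof follows Kneser's treatment of spinor genera \cite{Kneser}.

\begin{lemma}
\label{COSET}
Let $q$ be maximal and indefinite, $x \in V$ and $a \in K^{\times}$. Suppose that $a \in q(V_v)$ for all $v \in S$ and $a \in q(x+L_{\pp})$ for all primes $\pp$. If $n = 3$, put $E = K(\sqrt{-a\Delta})$ and suppose also that one of the following holds: \\
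(i) There is a non-Archimedean $v_0 \in S$ with $-a\Delta \notin K_{v_0}^{\times 2}$. \\
(ii) There is a prime $v_0$ which ramifies in $E$ and has $x \in L_{v_0}$. \\
Then $a \in q(x+L)$.
\end{lemma}
\begin{proof}
By the Hasse-Minkowski theorem $a = q(z)$ for some $z \in V$. For $n \geq 4$ we conclude by Theorem \ref{STRONG}c).

Let $n = 3$. Then $E/K$ is quadratic, and $W = z^{\perp}$ is similar to its norm form. So the spinor norms of $\SO(W_{\pp})$ are the local norms from $E$. By Witt's theorem there are $\sigma_{\pp} \in \SO(V_{\pp})$, almost all trivial, with $\sigma_{\pp}z \in x+L_{\pp}$. Let $j$ be an id\`ele with $j_{\pp} \in \theta(\sigma_{\pp})$ for all $\pp$ and $j_v = 1$ for $v \in S$.

Let $J_K$ and $J_E$ be the id\`ele groups. The subgroup $K^{\times}N(J_E)$ has index $2$ in $J_K$, and multiplying one component of $j$ by a local non-norm changes its coset. In case (i) we may so alter $j_{v_0}$. In case (ii) some unit at $v_0$ is a non-norm, and by Proposition \ref{LOCAL}c) we may multiply $\sigma_{v_0}$ on the left by an element of $\SO(L_{v_0})$ with this spinor norm. Hence we may assume that
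\[ j = \beta N(k), \qquad \beta \in K^{\times}, \ k \in J_E. \]
At a real place $v$ where $q$ is definite, $E$ is complex and $j_v = 1$, so $\beta$ is positive. Thus $\beta \in \theta(\gamma_0)$ for some $\gamma_0 \in \SO(V)$.

Let $Y$ be a finite set of primes outside which $x,z \in L_{\pp}$ and $\gamma_0L_{\pp} = L_{\pp}$. For $\pp \in Y$ choose $\rho_{\pp} \in \SO(W_{\pp})$ of spinor norm $N(k_{\pp})$, extended so as to fix $z$. Then $\gamma_0^{-1}\sigma_{\pp}\rho_{\pp}$ has trivial spinor norm and sends $z$ into the open set $\gamma_0^{-1}(x+L_{\pp})$. Theorem \ref{STRONG}b) now gives $\gamma \in \SO(V)$ with $\gamma_0\gamma z \in x+L_{\pp}$ for every prime $\pp$. So $\gamma_0\gamma z \in x+L$.
\end{proof}

\begin{lemma}
\label{HENSEL}
If $x \in V_{\pp}$ and $B(x,L_{\pp}) \not\subset R_{\pp}$, then $q(x+L_{\pp}) = q(x) + B(x,L_{\pp})$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear. Choose $e \in L_{\pp}$ such that $\beta = B(x,e)$ generates $B(x,L_{\pp})$. Then
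\[ q(x+\lambda e) = q(x) + \beta\left(\lambda + \beta^{-1}q(e)\lambda^2\right). \]
Since $\beta^{-1}q(e) \in \pp R_{\pp}$, Hensel's Lemma shows that the expression in parentheses takes every value in $R_{\pp}$ as $\lambda$ runs through $R_{\pp}$.
\end{proof}

\subsection{Proof of the Main Theorem: necessity}
Let $q$ be Euclidean for $|\cdot|$. Conditions (E1) and (E2) were proved in $\S 1$. For (E3) we consider a suitable prime of least norm, in the manner of \cite{Motzkin}.

Suppose that (E3) fails. Then there is a nonempty $\Sigma' \subset \Sigma(q)$ such that $\psi = \prod_{v \in \Sigma'}\chi_v$ is trivial on $R^{\times}$ and $\prod_{v \in \Sigma'}s_v = 1$. Here $\psi$ is defined on the elements of $R^{\bullet}$ which lie in no prime of $\Sigma'$. Call a prime element $\pi$ \textbf{bad} if $(\pi) \in \Sigma'$ or $\psi(\pi) = -1$. Bad primes exist: if $\Sigma'$ consists of real places, weak approximation gives an element of $R$ with $\psi = -1$, and one of its prime factors is bad.

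Let $\pi$ be a bad prime of least norm, and put $\pp = (\pi)$. Let $w \in L \setminus \pi L$ have $q(w) \in \pp$; such $w$ exist by Chevalley-Warning. The Euclidean property for $w/\pi$ gives $y \in L$ with
\[ q(w-\pi y) = c\pi, \qquad c \in R, \quad 0 < |c| < |\pi|. \]
Then $c$ has no bad prime factor, so $\psi(c)$ is defined and equals $1$. As $c\pi$ is a value of $q$ on $L$,
\begin{equation}
\label{SIGNS}
\chi_v(c\pi) = s_v \quad \text{for all } v \in \Sigma' \setminus \{\pp\}.
\end{equation}
If $\pp \notin \Sigma'$, the product of these equations gives $\psi(\pi) = 1$, although $\pi$ is bad.

So $\pp \in \Sigma'$. Then (\ref{SIGNS}) and $\psi(c) = 1$ give
\[ \chi_{\pp}(c) = \prod_{v \in \Sigma' \setminus \{\pp\}} s_v\chi_v(\pi), \]
which is independent of $w$. Now $L_{\pp}$ is nondyadic and maximal, and $q \bmod \pp$ has rank one. So $L_{\pp}$ has a basis in which $q = u_1x_1^2 + \pi(u_2x_2^2 + \cdots + u_nx_n^2)$ with all $u_i$ units. If $w \equiv (0,w_2,w_3,0,\ldots,0) \pmod{\pi}$ in this basis, then $c \equiv u_2w_2^2 + u_3w_3^2 \pmod{\pi}$. This binary form takes every nonzero value in the finite field $R/\pp$, so $\chi_{\pp}(c)$ does depend on $w$. This contradiction proves (E3). \qed

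\subsection{Proof of the Main Theorem: sufficiency}
Assume (E1), (E2) and (E3). As in the proofs of Theorem \ref{WL}, we sort the primes into finitely many levels. Strong approximation will take the place of Artin's conjecture on primitive roots.

\medskip\noindent
{\sc Step 1: Square classes.} Let $T$ be the set of primes dividing $2\det B$. For $\pp \notin T$ the lattice $L_{\pp}$ is self-dual for $B$ and isotropic, so $q(L_{\pp}) = R_{\pp}$. Put
\[ G_v = K_v^{\times}/K_v^{\times 2} \ \ (v \in S), \qquad G_v = R_v^{\times}/R_v^{\times 2} \ \ (v \in T), \qquad G = \prod_{v \in S \cup T} G_v. \]
Let $A_v \subset G_v$ be the set of classes represented by $V_v$, and let $A = \prod_v A_v$. For $v \in T$ the classes in $A_v$ are represented by $L_v$. Note that $\Sigma(q) \subset S \cup T$.

If $v \in \Sigma(q)$, then $\chi_v$ identifies $G_v$ with $\{\pm 1\}$ and $A_v$ with $\{s_v\}$. If $v \notin \Sigma(q)$, we claim that either $A_v = G_v$, or $\# G_v \geq 4$ and $A_v$ omits just one class. This is clear for Archimedean $v$. For other $v$ at most one class is omitted, by Proposition \ref{LOCAL}a), and $\# G_v \geq 4$ unless $v$ is a nondyadic prime. In that case $L_v$ represents a unit, so $q \bmod v$ has positive rank. Its rank is then at least two, and $L_v$ represents all units. This proves the claim.

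Next we define $A' \subset A$. For $n \geq 4$ let $A' = A$. For $n = 3$ we shrink one factor $A_{v_0}$ to a subset $A'_{v_0}$, as follows.
\begin{itemize}
\item If $S$ contains a non-Archimedean place, let $v_0$ be one. Let $A'_{v_0}$ consist of the $a \in G_{v_0}$ for which $-a\Delta$ is not a square.
\item Otherwise $R$ has a dyadic prime $v_0 \in T$. Let $A'_{v_0}$ consist of the $a \in G_{v_0}$ for which $K_{v_0}(\sqrt{-a\Delta})/K_{v_0}$ is ramified.
\end{itemize}
In both cases $v_0 \notin \Sigma(q)$, $A'_{v_0} \subset A_{v_0}$ and $\# A'_{v_0} \geq \# G_{v_0} - 2 \geq 2$.

For every $v \notin \Sigma(q)$ we now have $\# A'_v + \# A_v > \# G_v$, and therefore $A'_vA_v = G_v$. Let $G^1$ and $G^s$ be the subsets of $G$ on which $\chi$ equals $1$ and $s$ respectively. We have shown that
\begin{equation}
\label{PRODUCTS}
A'A = G^1, \qquad G^1A = G^s.
\end{equation}

\medskip\noindent
{\sc Step 2: The norm.} By (E1) and (E3), each prime $\pp \notin T$ has a generator whose class lies in $G^1 \cup G^s$. Define
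\[ |\pp| = \begin{cases}
3 & \text{if $\pp \notin T$ has a generator with class in $A'$,} \\
4 & \text{if $\pp \notin T$ has none in $A'$ but has one in $G^1$,} \\
5 & \text{for all other $\pp \notin T$,} \\
6 & \text{if $\pp \in T$.}
\end{cases} \]
By unique factorization this determines a norm on $R$.

\medskip\noindent
{\sc Step 3: Division.} Let $x \in V \setminus L$. We must find $a \in q(x+L)$ with $0 < |a| < 1$. Let $D$ be the finite nonempty set of primes $\pp$ with $x \notin L_{\pp}$.

For $\pp \in D$ there is $z_{\pp} \in x+L_{\pp}$ with $q(z_{\pp}) \notin R_{\pp}$, since otherwise $L_{\pp} + R_{\pp}x$ would be integral. Put $e_{\pp} = -\ord_{\pp}q(z_{\pp}) \geq 1$. Multiplying $z_{\pp}$ by scalars close to $1$, we see that $q(x+L_{\pp})$ contains $q(z_{\pp})U_{\pp}$ for some open subgroup $U_{\pp} \subset R_{\pp}^{\times}$.

\smallskip\noindent
Case 1: $D$ meets $T$, or $\sum_{\pp \in D}e_{\pp} \geq 2$. By Theorem \ref{DIRICHLET} there is $a \in K^{\times}$ which lies in $q(z_{\pp})U_{\pp}$ for $\pp \in D$, has class in $A_v$ for $v \in (S \cup T) \setminus D$, and satisfies
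\[ aR = \qq\prod_{\pp \in D}\pp^{-e_{\pp}} \]
for a prime $\qq \notin T \cup D$. The local hypotheses of Lemma \ref{COSET} hold, and for $n = 3$ condition (ii) holds at $\qq$. So $a \in q(x+L)$. Since $|\qq| \leq 5$ and $\prod|\pp|^{e_{\pp}} \geq 6$, we have $|a| < 1$.

\smallskip\noindent
Case 2: $D = \{\pp\}$, $\pp \notin T$ and $e_{\pp} = 1$. As $L_{\pp}$ is self-dual, $B(z_{\pp},L_{\pp})$ contains $\pp^{-1}R_{\pp}$. By Lemma \ref{HENSEL}, so does $q(x+L_{\pp})$. Let $\pi$ be a generator of $\pp$. The local hypotheses of Lemma \ref{COSET} therefore hold for $a = c/\pi$ whenever $c \in R^{\bullet}$ is prime to $T$ and the class of $a$ lies in $A$.

If $|\pp| = 3$, choose $\pi$ with class in $A'$ and take $a = 1/\pi$. For $n = 3$, condition (i) or (ii) holds at $v_0$ by the definition of $A'$.

If $|\pp| = 4$, choose $\pi$ with class in $G^1$. By (\ref{PRODUCTS}) and Theorem \ref{DIRICHLET} there is a prime element $c$, with $(c) \notin T \cup \{\pp\}$, such that the class of $c$ lies in $A'$ and that of $a = c/\pi$ lies in $A$. Then $|c| = 3$. If $|\pp| = 5$, choose $\pi$ with class in $G^s$, and in the same way choose $c$ with class in $G^1$. Then $|c| \leq 4$. In these two cases, for $n = 3$, condition (ii) holds at $(c)$.

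In all three cases $a \in q(x+L)$ and $|a| < 1$. \qed

\medskip\noindent
Example 2.1: The indefinite form $q = x^2 + xz - z^2 + 5y^2 + 5yz$ over $\Z$ has $\frac{1}{2}\det B = -50$. This invariant is an integer for every integral ternary lattice, so $q$ is maximal away from $5$. We have $q \equiv (x-2z)^2 \pmod 5$. When $x \equiv 2z$ we have $q/5 \equiv y^2 + yz + z^2 \pmod 5$, which is anisotropic. So $q$ is maximal. But $\Sigma(q) = \{5\}$ and $s_5 = \chi_5(-1) = 1$, so $q$ is Euclidean for no norm. In general (E3) forces $\#\Sigma(q) \leq 2$ over $\Z$.

\medskip\noindent
Example 2.2: The PID $\Z[\frac{1+\sqrt{-19}}{2}]$ is not a Euclidean domain \cite{Motzkin}. Yet every maximal quaternary form over it, anisotropic or not, is Euclidean for some norm. So a ring which carries a Euclidean form need not be Euclidean.

\subsection{A prescribed norm}
For $n \geq 4$ we can find all the values of $q$ on a coset. This turns the Euclidean property for any given norm into a question about residue classes in $K$. For $x \in V$ put $\bb(x) = R + B(x,L)$.

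\begin{thm}
\label{VALUES}
Let $q$ be maximal and indefinite, with $n \geq 4$. An element $a \in K^{\times}$ lies in $q(x+L)$ iff $a \in q(x)+\bb(x)$ and $a$ has sign $s_v$ at each real place $v \in \Sigma(q)$.
\end{thm}
\begin{proof}
The conditions are clearly necessary. By Proposition \ref{LOCAL}a) and Lemma \ref{COSET}, it remains to show that $q(x+L_{\pp}) = q(x)+\bb(x)_{\pp}$ for each $\pp$. By Lemma \ref{HENSEL} we may assume that $B(x,L_{\pp}) \subset R_{\pp}$, so that $\bb(x)_{\pp} = R_{\pp}$.

Suppose $V_{\pp}$ is isotropic, and let $H$ be an orthogonal summand of $L_{\pp}$ on which $q$ is $x_1x_2$. Since $H$ is self-dual, the projection of $x$ to $K_{\pp}H$ lies in $H$. Hence $q(x+H) = q(x)+R_{\pp}$.

Otherwise $V_{\pp}$ is the quaternion division algebra with its reduced norm, and $L_{\pp}$ is the maximal order $\OO$. If $x \in \OO$, we use $q(\OO) = R_{\pp}$. If not, recall that the dual of $\OO$ is $\mathfrak{P}^{-1}$, where $\mathfrak{P}$ is the maximal ideal. So $\ord_{\pp}q(x) = -1$ and $x+\OO = x(1+\mathfrak{P})$. The reduced norm maps $1+\mathfrak{P}$ onto $1+\pp R_{\pp}$, so $q(x+\OO) = q(x)+R_{\pp}$.
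\end{proof}

\begin{cor}
\label{FIXED}
Suppose the Hasse domain $R$ is Euclidean for the norm $|\cdot|$. Let $q$ be an indefinite form in $n \geq 4$ variables which is definite at no real place. Then $q$ is Euclidean for $|\cdot|$ iff it is maximal.
\end{cor}
\begin{proof}
Let $q$ be maximal and $x \notin L$. The set $q(x)+\bb(x)$ is a union of cosets of $R$. It is not contained in $R$, because $L+Rx$ is not integral. So it contains an element $a$ with $0 < |a| < 1$, and Theorem \ref{VALUES} applies.
\end{proof}

\noindent
Example 2.3: For a prime $p \equiv 3 \pmod 4$, the rational space $\langle 1,1,-p,-p \rangle$ is indefinite and anisotropic, and different $p$ give different spaces. Their maximal lattices are infinitely many anisotropic forms over $\Z$ which are Euclidean for the canonical norm. Over $\F[t]$ we may use $\langle 1,-\delta,-tP,\delta tP \rangle$, where $\delta \in \F$ is a nonsquare and $P \neq t$ is monic and irreducible of odd degree. So Clark's conjecture that a Hasse domain has only finitely many anisotropic Euclidean forms \cite[Conj. 27]{Clark} fails over both rings.

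Over $\Z$ this failure is already implicit in the literature. For norm forms of maximal quaternion orders over norm-Euclidean number fields, Corollary \ref{FIXED} goes back to Eichler; see Cerri, Chaubert and Lezowski \cite{CCL}.

\section{Definite Forms}
\noindent
By Lemma \ref{CFLEMMA}, a form which is Euclidean for some norm has $\CC = V$. We show that for definite forms over $\Z$ and $F[t]$ this forces the Euclidean property for the usual norm. The model is Cohn's theorem \cite{Cohn} on the generation of $\operatorname{SL}_2$ of an imaginary quadratic ring by elementary matrices. Sheydvasser \cite{Sheydvasser} has quaternionic versions.

\subsection{Definite forms over $\Z$}

\begin{proof}[Proof of Theorem \ref{DEFINITE}a)]
We may assume that $q$ is positive definite. Equip $\Lambda = L \oplus \Z^2$ with the form $Q(w,a,b) = q(w)+ab$, and put $\langle u,u' \rangle = Q(u+u')-Q(u)-Q(u')$. Call $h(w,a,b) = a$ the \textbf{height}. For $x \in V$ and $y \in L$ put
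\[ e = (0,0,-1), \qquad u(x) = (x,1,-q(x)), \qquad r_y = (y,1,1-q(y)). \]
The $r_y$ are exactly the vectors of $\Lambda$ with $Q = h = 1$, and
\[ \langle u(x),r_y \rangle = 1-q(x-y), \qquad \langle r_y,r_{y'} \rangle = 2-q(y-y'). \]
The reflection $\sigma_y(u) = u - \langle u,r_y \rangle r_y$ preserves $\Lambda$ and interchanges $u(y)$ and $e$. For $z \neq 0$ it sends $u(y+z)$ to $q(z)u(y+z^{-1})$.

Let $\Gamma$ be the stabilizer of $e$ in the orthogonal group of $\Lambda$. It preserves $h = -\langle \cdot,e \rangle$, so it permutes the $r_y$. For $y \in L$ it contains the map
\[ (w,a,b) \mapsto (w+ay,\ a,\ b-B(w,y)-aq(y)), \]
which sends $u(x)$ to $u(x+y)$.

Let $\Omega$ be the set of vectors in $\Lambda$ which are positive multiples of $e$ or of some $u(x)$. It is stable under $\Gamma$ and under all $\sigma_y$. Form a graph whose vertices are the $\Gamma$-orbits $[u]$ in $\Omega$, joining $[u]$ to $[\sigma_yu]$ whenever $\langle u,r_y \rangle \neq 0$. Heights of vertices are non-negative integers, and adjacent vertices have different heights. Since $\Gamma$ permutes the $r_y$, all neighbors of $[u]$ arise from a single representative $u$. Since $\CC = V$, induction on (\ref{CF}) shows that every vertex is joined by a path to a vertex of height $0$.

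\smallskip\noindent
{\sc Claim}: Two neighbors of $[u]$ which are lower than $[u]$ are joined by a path all of whose vertices are lower than $[u]$.

Write the neighbors as $[\sigma u]$ and $[\sigma'u]$, where $\sigma,\sigma'$ are the reflections in $r = r_y$ and $r' = r_{y'}$. We may assume that $y \neq y'$. The numbers $a = \langle u,r \rangle$ and $a' = \langle u,r' \rangle$ are positive. So $u$ is a multiple of some $u(x)$ with $q(x-y) < 1$ and $q(x-y') < 1$. Hence $q(y-y') < 4$, and $\langle r,r' \rangle$ is $1$, $0$ or $-1$.
\begin{itemize}
\item If it is $1$, then $\sigma'\sigma\sigma'$ is the reflection in $r-r'$, which lies in $\Gamma$. So $[\sigma'\sigma u] = [\sigma'u]$, and the two neighbors are equal or adjacent.
\item If it is $0$, both are adjacent to $[\sigma\sigma'u] = [\sigma'\sigma u]$, of height $h(u)-a-a'$.
\item If it is $-1$, join them through $\sigma'\sigma u$, then $\sigma\sigma'\sigma u = \sigma'\sigma\sigma'u$, then $\sigma\sigma'u$. These are lower than $u$ by $2a+a'$, $2a+2a'$ and $a+2a'$ respectively.
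\end{itemize}
This proves the claim.

Now suppose that some $x \in V$ has $q(x-y) \geq 1$ for all $y \in L$. Let $u \in \Omega$ be a multiple of $u(x)$. Then $h(u) > 0$, and all neighbors of $[u]$ are higher than $[u]$. Among the paths from $[u]$ to a vertex of height $0$, minimize first the greatest height and then the number of times it is attained. The greatest height is attained at neither end of the path. Applying the claim at a vertex where it is attained gives a better path, a contradiction.
\end{proof}

\subsection{Definite forms over $F[t]$}

\begin{proof}[Proof of Theorem \ref{DEFINITE}b)]
One direction is in Example 1.1. For the other, assume that $\CC = V$. Put $|f| = 2^{\deg f}$ and $\|x\| = |q(x)|$. Since $q$ is anisotropic over the complete field $F((1/t))$, Hensel's Lemma gives $|B(x,y)|^2 \leq \|x\|\|y\|$, and so $\|x+y\| \leq \max(\|x\|,\|y\|)$. Nonzero vectors $y \in L$ have $\|y\| \geq 1$.

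Define $\CC_0$ in the same way as $\CC$, but allow in (\ref{CF}) only those $z$ with $\|z\| < 1$. The set $\CC_0$ is stable under translation by $L$. It is also stable under each linear map $g$ with $gL = L$ and $q \circ g = \mu q$, $\mu \in F^{\times}$. This follows by induction, since $(gz)^{-1} = \mu^{-1}g(z^{-1})$ and $\mu^{-1}g$ is a map of the same kind.

\smallskip\noindent
{\sc Claim}: If $0 \neq w \in \CC_0$, then $w^{-1} \in \CC_0$.

If $\|w\| > 1$, this holds by definition. Otherwise write $w = y+z$ with $y \in L$ and $\|z\| < 1$, where either $z = 0$ or $z^{-1} \in \CC_0$. If $\|w\| < 1$, then $y = 0$ and we are done. If $\|w\| = 1$, then $q(y) \in F^{\times}$, so $y^{-1} \in L$, and we may assume that $z \neq 0$. In the Clifford algebra the vector $z' = w^{-1}-y^{-1}$ equals $-y^{-1}zw^{-1}$. Hence
\[ q(z') = \frac{q(z)}{q(y)q(w)}, \qquad (z')^{-1} = -wz^{-1}y = q(y)\tau_y(z^{-1}) - y. \]
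So $\|z'\| < 1$ and $(z')^{-1} \in \CC_0$. Therefore $w^{-1} = y^{-1}+z' \in \CC_0$, as claimed.

It follows that $\CC_0$ satisfies (\ref{CF}) without restriction, so $\CC_0 = \CC = V$. Thus $q$ is Euclidean for $|\cdot|$.

We finish with the usual reduction theory. Choose a basis $e_1,\ldots,e_n$ of $L$ with $\sum_i\deg q(e_i)$ least. Then
\[ \Big\|\sum_i\lambda_ie_i\Big\| = \max_i\|\lambda_ie_i\| \quad \text{for all } \lambda_i \in K. \]
Indeed, suppose the left side is smaller. Clear denominators, keep only the indices attaining the maximum, and replace each remaining $\lambda_i$ by its leading term $c_it^{d_i}$. The strict inequality persists. If $d_j$ is the least exponent, we may replace $e_j$ by $\sum c_it^{d_i-d_j}e_i$, and this lowers $\deg q(e_j)$, a contradiction.

Consequently $\|t^{-1}e_i-y\| \geq \|e_i\|/4$ for all $y \in L$. The Euclidean property forces $\|e_i\| < 4$, that is, $\deg q(e_i) \leq 1$. Then also $\deg B(e_i,e_j) \leq 1$, so in this basis all coefficients of $q$ have degree at most $1$.
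\end{proof}

\end{document}
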